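\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\SC}{{\mathcal{S}}}
\newcommand{\PC}{{\mathcal{P}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A Short Proof of the Joints Theorem for Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yang's bound on the number of joints formed by sets of varieties, in the sharp form due to Tidor, Yu and Zhao. In particular, $N$ $2$-planes in $\R^6$ form $O(N^{3/2})$ joints. The same argument counts joints with multiplicities. The main tool is a space of leading Taylor terms attached to each joint, which is constructed by linear algebra from the set of joints alone.
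\end{abstract}

\section{Introduction}

A joint of a set of lines in $\R^3$ is a point lying on three of the lines whose directions are independent. The question of how many joints $N$ lines can have was raised by Chazelle et al.\ \cite{CEG+}. Guth and Katz \cite{GK} answered it by adapting the polynomial method of Dvir \cite{D}.

\begin{theorem}[Guth and Katz]
The number of joints of $N$ lines in $\R^3$ is $O(N^{3/2})$.
\end{theorem}

Kaplan, Sharir and Shustin \cite{KSS} and Quilodr\'an \cite{Q} extended this to $\R^n$. Iliopoulou \cite{I} bounded the number of joints formed by $n$ different families of lines in $\R^n$, and Zhang \cite{Z} proved Carbery's conjecture, in which these joints are counted with multiplicities. Yu and Zhao \cite{YZ} found the best leading constant for a single family. Yang \cite{Y} replaced the lines by varieties of any dimension, using the following notion.

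\begin{definition}
Let $k\geq 2$, let $\alpha_1,\dots,\alpha_k\geq 0$ be integers with sum $n$, and let $\SC_i$ be a finite set of $\alpha_i$-dimensional varieties in $\R^n$ or $\C^n$. A tuple $(S_1,\dots,S_k)\in\SC_1\times\dots\times\SC_k$ \emph{forms a joint} at $p$ if $p$ is a smooth point of every $S_i$ and the tangent spaces $T_pS_1,\dots,T_pS_k$ span the whole space. A \emph{joint} is a point at which some tuple forms a joint.
\end{definition}

Write $\deg\SC_i$ for the sum of the degrees of the members of $\SC_i$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Main Theorem]\label{main}
The set $J$ of joints of $\SC_1,\dots,\SC_k$ satisfies
\begin{equation}\label{eq:main}
|J|^{k-1}\leq \frac{n!}{\alpha_1!\cdots\alpha_k!}\prod_{i=1}^k\deg\SC_i .
\end{equation}
In particular, if every variety is defined by at most $m$ equations of degree at most $d$, then
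\begin{equation}\label{eq:yang}
|J|\leq n!\,d^{2m}\Big(\prod_{i=1}^k|\SC_i|\Big)^{\frac1{k-1}}.
\end{equation}
\end{theorem}

The main theorem of \cite{Y} is the bound $C(n,m,d,\epsilon)(\prod_i|\SC_i|)^{\frac1{k-1}+\epsilon}$ in $\R^n$ for every $\epsilon>0$, which follows at once from \eqref{eq:yang}. It was proved there by polynomial partitioning and induction on dimension. The sharp form \eqref{eq:main} is due to Tidor, Yu and Zhao \cite{TYZ}, who proved it over every field. A typical special case is the following.

\begin{theorem}\label{planes}
Three finite sets $\SC_1,\SC_2,\SC_3$ of $2$-planes in $\R^6$ have $O\big((|\SC_1||\SC_2||\SC_3|)^{1/2}\big)$ joints.
\end{theorem}

A different choice of weights in our proof gives the bound with multiplicities, which is also a theorem of \cite{TYZ}. For transversal families of lines it is Carbery's conjecture, obtained in \cite{Y} with an $\epsilon$ in the exponent.

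\begin{theorem}\label{mult}
Let $M(p)$ be the number of tuples that form a joint at $p$. Then
\[
\sum_{p\in J}M(p)^{\frac1{k-1}}\leq\Big(\frac{n!}{\alpha_1!\cdots\alpha_k!}\prod_{i=1}^k\deg\SC_i\Big)^{\frac1{k-1}}.
\]
\end{theorem}

Comments: The closest earlier argument, and the simplest that we know of, is that of \cite{TYZ}. It gives each joint an integer \emph{handicap} and uses the handicaps to select vanishing conditions on each variety separately. This requires higher order differential operators along the varieties and a vanishing lemma for products of these operators. The numbers of selected conditions are shown to be Lipschitz functions of the handicaps, and their products are then made nearly equal by a perturbation argument on connected configurations. Tang \cite{T} and Chao and Yu \cite{CY} build on the same construction.

We keep the handicaps, which go back to \cite{YZ}, but use them only once, in the ambient space, before any variety has been mentioned. They produce one space of polynomials at each joint, and a variety enters only when these spaces are restricted to its tangent spaces. No operators along varieties, Lipschitz estimate or connectedness are needed, and the handicaps are chosen by a one-paragraph maximality argument. We use nothing from \cite{Y} or \cite{TYZ} as a black box. The only results quoted, apart from H\"older's inequality, are the leading term of the Hilbert polynomial and, to pass from \eqref{eq:main} to \eqref{eq:yang}, B\'ezout's inequality.

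\section{Main tools}

We work over $\C$. If $W$ is a space of polynomials on $\C^n$ and $T\subset\C^n$, we write $W|_T$ for the space of restrictions of its elements to $T$. We call $W$ \emph{closed under differentiation} if $\partial w/\partial x_j\in W$ for all $w\in W$ and all $j$. The first tool is a form of the familiar fact that a polynomial of low degree cannot vanish on a large grid.

\begin{lemma}\label{grid}
Let $W$ be a finite-dimensional space of polynomials on $\C^n$ that is closed under differentiation. If $T_1,\dots,T_k$ are linear subspaces with $T_1+\dots+T_k=\C^n$, then
\[
\dim W\leq\prod_{i=1}^k\dim W|_{T_i}.
\]
\end{lemma}

\begin{proof}
The evaluations at points of $T_i$ span the dual of $W|_{T_i}$. So there is a set $X_i\subset T_i$ of $\dim W|_{T_i}$ points such that every $w\in W$ vanishing on $X_i$ vanishes on $T_i$. By Taylor's formula $W$ is invariant under translations. Hence, for any set $Y$, an element of $W$ that vanishes on $Y+X_i$ vanishes on $Y+T_i$. If $w\in W$ vanishes on $X_1+\dots+X_k$, we may therefore replace the $X_i$ by the $T_i$ one at a time, and we find $w=0$. Thus $\dim W\leq|X_1+\dots+X_k|\leq\prod_i|X_i|$.
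\end{proof}

The second tool is a supply of such spaces. For a polynomial $f$ and a point $p$, write
\[
f(p+x)=\sum_{r\geq0}f_{p,r}(x),
\]
where $f_{p,r}$ is homogeneous of degree $r$. Let $\ord_pf$ be the least $r$ with $f_{p,r}\neq0$, and put $\ord_p0=\infty$. Let $\PC_D$ be the space of polynomials of degree at most $D$, so that $\dim\PC_D=\binom{D+n}{n}$.

Fix an integer $D\geq0$ and a non-empty finite set $J\subset\C^n$. A \emph{handicap} is a vector $a\in\Z_{\geq0}^J$. For $t\in\Z$, $p\in J$ and $r\geq 0$, define the vector spaces
\begin{align*}
F_t(a)&=\{f\in\PC_D:\ \ord_qf\geq t+a_q\text{ for all }q\in J\},\\
W_p^r(a)&=\{f_{p,r}:\ f\in F_{r-a_p}(a)\},\qquad W_p(a)=\bigoplus_{r=0}^{D}W_p^r(a).
\end{align*}
In words, $W_p(a)$ is spanned by the leading Taylor terms at $p$ of those non-zero $f\in\PC_D$ for which $\ord_qf-a_q$ is smallest at $q=p$. Sorting polynomials by the point where they vanish least is also the idea behind Trusiani's multipoint Okounkov bodies \cite{Tr}. Spaces of leading terms that are closed under differentiation appear in the interpolation theory of de Boor and Ron \cite{BR}.

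\begin{lemma}\label{spaces}
For every handicap $a$, each $W_p(a)$ is closed under differentiation, and
\[
\sum_{p\in J}\dim W_p(a)\geq\dim\PC_D.
\]
\end{lemma}

\begin{proof}
A partial derivative $\partial$ maps $F_t(a)$ into $F_{t-1}(a)$, and $\partial(f_{p,r})=(\partial f)_{p,r-1}$ for $r\geq1$. This proves the first claim.

The linear map sending $f\in F_t(a)$ to the list of its Taylor terms $f_{p,t+a_p}$, over all $p$ with $t+a_p\geq0$, has kernel $F_{t+1}(a)$. Therefore
\[
\dim F_t(a)-\dim F_{t+1}(a)\leq\sum_{p:\ t+a_p\geq0}\dim W_p^{t+a_p}(a).
\]
Now sum over $t$, noting that $F_t(a)=\PC_D$ for very negative $t$ and $F_t(a)=0$ for $t>D$.
\end{proof}

Next we show that this total dimension can be shared among the points in any proportions we like. Let $e_p\in\Z^J$ be the unit vector at $p$. The monotonicity and boundedness used in the proof are the analogues of properties of handicaps observed in \cite{TYZ}.

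\begin{lemma}\label{balance}
Let $\mu_p$, $p\in J$, be positive numbers with sum $1$. There is a handicap $a$ such that
\[
\dim W_p(a+e_p)\geq\mu_p\dim\PC_D\qquad\text{for every }p\in J.
\]
\end{lemma}

\begin{proof}
Call a handicap $a$ \emph{admissible} if $\dim W_p(a)<\mu_p\dim\PC_D$ for every $p$ with $a_p>0$. The zero vector is admissible. If $a$ is admissible, Lemma \ref{spaces} gives a point $p$ with $\dim W_p(a)\geq\mu_p\dim\PC_D>0$, and then $a_p=0$. So some $F_r(a)$ with $r\geq0$ contains a non-zero $f$, which forces $a_q\leq\ord_qf\leq D$ for all $q$. We may therefore choose an admissible $a$ with $\sum_qa_q$ as large as possible. For each $p$, the handicap $a+e_p$ is then not admissible. For $q\neq p$ we have $W_q(a+e_p)\subset W_q(a)$ by definition, so admissibility can fail only at $p$. This is the required inequality.
\end{proof}

\section{Some algebraic geometry}

A \emph{variety} is an irreducible algebraic set in $\C^n$. As in \cite{Y}, a variety in $\R^n$ is the set of real points of a complex variety, and its dimension, degree, defining equations and smooth points are those of the complex variety. Real tangent vectors are complex tangent vectors, so every joint of real varieties is a joint of the complex ones. It is therefore enough to prove our theorems in $\C^n$.

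Near a smooth point $p$, a variety $V$ is a complex manifold, and we regard its tangent space $T_pV$ as a linear subspace of $\C^n$. The set of smooth points is denoted by $V^{\mathrm{smooth}}$. The \emph{Hilbert function} of $V$ is $H_V(D)=\dim\PC_D|_V$. We quote two textbook facts. For the first, apply \cite[Theorem I.7.5]{H} and the definition of degree that follows it to the projective closure of $V$. For the second, see \cite[Example 8.3.1]{F}.

\begin{proposition}[Hilbert polynomial]\label{hilbert}
If $V$ is a variety of dimension $\alpha$, then $H_V(D)/D^{\alpha}\to\deg V/\alpha!$ as $D\to\infty$.
\end{proposition}

\begin{proposition}[B\'ezout's inequality]\label{bezout}
A variety defined by at most $m$ equations of degree at most $d$, where $d\geq1$, has degree at most $d^m$.
\end{proposition}

The only local fact that we need is the following.

\begin{proposition}[Leading terms]\label{tangent}
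Let $p$ be a smooth point of $V$. If a polynomial $f$ vanishes on $V$ and $\ord_pf\geq r$, then $f_{p,r}$ vanishes on $T_pV$.
\end{proposition}

\begin{proof}
Given $v\in T_pV$, take a curve $\gamma(s)=p+sv+o(s)$ in $V$. Then $0=f(\gamma(s))=s^rf_{p,r}(v)+o(s^r)$ as $s\to0$.
\end{proof}

\section{Outline of the proof and a special case}

The plan is to estimate the restrictions of the spaces from Lemma \ref{balance} in two ways. At a joint, Lemma \ref{grid} says that the restrictions to the $k$ tangent spaces cannot all be small. Along a single variety $V$, the restrictions at different points come from polynomials that are linearly independent on $V$, so their total dimension is limited by the Hilbert function of $V$. Comparing the two estimates as $D\to\infty$ bounds the number of joints. The precise statement that we need is the following.

\begin{theorem}\label{key}
Let $J\subset\C^n$ be finite, let $\mu_p$, $p\in J$, be positive numbers with sum $1$, and let $D\geq0$ be an integer. There are finite-dimensional spaces of polynomials $W_p$, $p\in J$, each closed under differentiation, such that
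\begin{enumerate}
\item[(a)] $\dim W_p\geq\mu_p\binom{D+n}{n}$ for every $p\in J$;
\item[(b)] for every variety $V\subset\C^n$,
\[
\sum_{p\in J\cap V^{\mathrm{smooth}}}\dim W_p|_{T_pV}\leq H_V(D+2|J|).
\]
\end{enumerate}
\end{theorem}

This plays the role that the visibility lemma plays in Guth's proof of the endpoint multilinear Kakeya inequality \cite{G}. Discrete statements of a similar kind for flats, with numerical weights in place of the spaces $W_p$, were obtained from the method of \cite{TYZ} in \cite{T} and \cite{CY}.

Theorem \ref{key} is proved in the next section. First we show how it is used in the case of $2$-planes. The general proof does not depend on this illustration.

\begin{proof}[Proof of Theorem \ref{planes}]
Let $J$ be a non-empty finite set of joints, and apply Theorem \ref{key} with $\mu_p=1/|J|$. For each $p\in J$ choose three planes forming a joint at $p$, and let $b_i(p)$ be the dimension of the restriction of $W_p$ to the tangent space of the $i$th plane. Put $h=\binom{D+2|J|+2}{2}$. By (b) we have $\sum_pb_i(p)\leq h|\SC_i|$, so some $p$ satisfies $\sum_ib_i(p)/|\SC_i|\leq3h/|J|$. At this point (a) and Lemma \ref{grid} give
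\[
\frac1{|J|}\binom{D+6}{6}\leq b_1(p)b_2(p)b_3(p)\leq\frac{27h^3}{|J|^3}|\SC_1||\SC_2||\SC_3|.
\]
Dividing by $D^6$ and letting $D\to\infty$, we get $|J|^2=O(|\SC_1||\SC_2||\SC_3|)$.
\end{proof}

\section{Proof of main theorem}

We first deduce the main theorem from Theorem \ref{key}.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove \eqref{eq:main} when $J$ is an arbitrary non-empty finite set of joints. Apply Theorem \ref{key} with $\mu_p=1/|J|$, and put
\[
B_i(p)=\sum_{S\in\SC_i:\ p\in S^{\mathrm{smooth}}}\dim W_p|_{T_pS}.
\]
Applying Lemma \ref{grid} to the tangent spaces of a tuple that forms a joint at $p$, and using (a), we get
\begin{equation}\label{eq:lower}
\frac1{|J|}\binom{D+n}{n}\leq\dim W_p\leq\prod_{i=1}^kB_i(p).
\end{equation}
On the other hand, H\"older's inequality and (b) give
\begin{equation}\label{eq:upper}
\Big(\sum_{p\in J}\prod_{i=1}^kB_i(p)^{1/k}\Big)^k\leq\prod_{i=1}^k\sum_{p\in J}B_i(p)\leq\prod_{i=1}^k\sum_{S\in\SC_i}H_S(D+2|J|).
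\end{equation}
By \eqref{eq:lower}, the left side of \eqref{eq:upper} is at least $|J|^{k-1}\binom{D+n}{n}$. Divide by $D^n=D^{\alpha_1}\cdots D^{\alpha_k}$ and let $D\to\infty$ with $J$ fixed. Proposition \ref{hilbert} yields
\[
\frac{|J|^{k-1}}{n!}\leq\prod_{i=1}^k\frac{\deg\SC_i}{\alpha_i!},
\]
which is \eqref{eq:main}. Under the hypothesis of \eqref{eq:yang}, Proposition \ref{bezout} gives $\deg\SC_i\leq d^m|\SC_i|$. Since $k/(k-1)\leq2$, the bound \eqref{eq:yang} follows.
\end{proof}

It remains to prove Theorem \ref{key}. The multiplication by $u_p$ below takes the place of the Lipschitz estimate in \cite{TYZ}, whose proof also multiplies by an auxiliary polynomial.

\begin{proof}[Proof of Theorem \ref{key}]
Take $a$ from Lemma \ref{balance} and put $W_p=W_p(a+e_p)$. These spaces satisfy (a), and they are closed under differentiation by Lemma \ref{spaces}.

For $p\in J$ let $u_p=\prod_{q\in J\setminus\{p\}}\ell_{p,q}^2$, where $\ell_{p,q}$ is a polynomial of degree one with $\ell_{p,q}(p)=1$ and $\ell_{p,q}(q)=0$. Let $w\in W_p$ be non-zero and homogeneous of degree $r$, and call $t=r-a_p$ its \emph{level}. By definition $w=f_{p,r}$ for some $f\in F_{t-1}(a+e_p)$. Thus $\ord_pf\geq r$, and $\ord_qf\geq t-1+a_q$ for $q\neq p$. The polynomial $g=u_pf$ lies in $\PC_{D+2|J|}$ and satisfies
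\begin{equation}\label{eq:lift}
g_{p,r}=w,\qquad\ord_pg=t+a_p,\qquad\ord_qg>t+a_q\quad\text{for all }q\in J\setminus\{p\}.
\end{equation}
We call $g$ a \emph{lift} of $w$, based at $p$ and of level $t$.

Now let $V$ be a variety. For each $p\in J\cap V^{\mathrm{smooth}}$, choose homogeneous elements of $W_p$ whose restrictions to $T_pV$ form a basis of $W_p|_{T_pV}$, and take one lift of each. To prove (b), it is enough to show that all these lifts are linearly independent on $V$.

Suppose that a non-trivial linear combination $G$ of them vanishes on $V$. Among the lifts that occur in $G$ with a non-zero coefficient, take one of least level $t$. Let it be based at $p$, and put $r=t+a_p$. By \eqref{eq:lift}, a lift occurring in $G$ vanishes at $p$ to order greater than $r$ if it is based at another point, or if it is based at $p$ and has level greater than $t$. Hence $\ord_pG\geq r$, and $G_{p,r}$ is a non-trivial linear combination of the chosen elements of $W_p$ of degree $r$. So $G_{p,r}$ does not vanish identically on $T_pV$, contradicting Proposition \ref{tangent}.
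\end{proof}

Finally, we count joints with multiplicities.

\begin{proof}[Proof of Theorem \ref{mult}]
The set $J$ of all joints is finite by Theorem \ref{main}, and we may assume that it is non-empty. Put $\Sigma=\sum_{p\in J}M(p)^{1/(k-1)}$, apply Theorem \ref{key} with $\mu_p=M(p)^{1/(k-1)}/\Sigma$, and define $B_i(p)$ as before. Summing the inequality of Lemma \ref{grid} over the $M(p)$ tuples that form a joint at $p$, we get
\[
\prod_{i=1}^kB_i(p)\geq M(p)\dim W_p\geq\frac{M(p)^{k/(k-1)}}{\Sigma}\binom{D+n}{n}.
\]
The left side of \eqref{eq:upper} is therefore at least $\Sigma^{k-1}\binom{D+n}{n}$. Dividing by $D^n$ and letting $D\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{CEG+}

\bibitem[BR]{BR} C. de Boor and A. Ron, \emph{On multivariate polynomial interpolation}, Constr. Approx. 6 (1990), 287--302.

\bibitem[CY]{CY} T.-W. Chao and H.-H. H. Yu, \emph{When joints meet extremal graph theory: hypergraph joints}, arXiv:2410.06498.

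\bibitem[CEG+]{CEG+} B. Chazelle, H. Edelsbrunner, L. Guibas, R. Pollack, R. Seidel, M. Sharir and J. Snoeyink, \emph{Counting and cutting cycles of lines and rods in space}, Comput. Geom. 1 (1992), 305--323.

\bibitem[D]{D} Z. Dvir, \emph{On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. 22 (2009), 1093--1097.

\bibitem[F]{F} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[G]{G} L. Guth, \emph{The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture}, Acta Math. 205 (2010), 263--286.

\bibitem[GK]{GK} L. Guth and N. H. Katz, \emph{Algebraic methods in discrete analogs of the Kakeya problem}, Adv. Math. 225 (2010), 2828--2839.

\bibitem[H]{H} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[I]{I} M. Iliopoulou, \emph{Incidence bounds on multijoints and generic joints}, Discrete Comput. Geom. 54 (2015), 481--512.

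\bibitem[KSS]{KSS} H. Kaplan, M. Sharir and E. Shustin, \emph{On lines and joints}, Discrete Comput. Geom. 44 (2010), 838--843.

\bibitem[Q]{Q} R. Quilodr\'an, \emph{The joints problem in $\R^n$}, SIAM J. Discrete Math. 23 (2010), 2211--2213.

\bibitem[T]{T} M. C. Y. Tang, \emph{Multijoints and factorisation}, arXiv:2203.02328.

\bibitem[TYZ]{TYZ} J. Tidor, H.-H. H. Yu and Y. Zhao, \emph{Joints of varieties}, Geom. Funct. Anal. 32 (2022), 302--339.

\bibitem[Tr]{Tr} A. Trusiani, \emph{Multipoint Okounkov bodies}, arXiv:1804.02306.

\bibitem[Y]{Y} B. Yang, \emph{Generalizations of joints problem}, arXiv:1606.08525.

\bibitem[YZ]{YZ} H.-H. H. Yu and Y. Zhao, \emph{Joints tightened}, Amer. J. Math. 145 (2023), 569--583.

\bibitem[Z]{Z} R. Zhang, \emph{A proof of the multijoints conjecture and Carbery's generalization}, J. Eur. Math. Soc. 22 (2020), 2405--2417.

\end{thebibliography}

\end{document}
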